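# Multi-Step Median-of-Means Regression with Heavy-Tailed and Corrupted Covariates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study variable selection in an $s$-sparse linear model in dimension $d$. The covariates have only four moments, the errors have only a bounded conditional variance $\sigma^2$, and an adversary who sees the data sequentially replaces $o$ of the $n$ observations. Put $L\asymp\log d+t+o$. We construct a polynomial-time multi-step estimator that, with probability $1-Ce^{-t}$, selects the support exactly and has $\ell_2$-error $O(\sigma\sqrt{(s+t+o)/n})$. It requires $n\gtrsim sL$ and nonzero coefficients of size $\gtrsim\sigma\sqrt{L/n}$. No estimator can succeed under a signal condition of smaller order. This extends the oracle theorems of Pan, Sun and Zhou beyond light-tailed, uncorrupted designs. Errors with infinite variance are also treated.

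## 1 Introduction

Consider $n$ independent copies of a pair $(x,y)\in\mathbb R^d\times\mathbb R$ satisfying
$$y=x^{\rm T}\beta^*+\varepsilon,\qquad \mathbb E(\varepsilon\mid x)=0, \tag{1}$$
where the support $S$ of $\beta^*$ has at most $s$ elements. The error may be skewed and heteroscedastic. The aim is to identify $S$ and to estimate $\beta^*$ as accurately as if $S$ were known.

Pan, Sun and Zhou (2021), hereafter PSZ, analysed iteratively reweighted $\ell_1$-penalized Huber regression for this problem. When the nonzero coefficients exceed a multiple of $\sigma\sqrt{(\log d+t)/n}$, they proved a *weak oracle property*, which bounds the $\ell_2$-error. Under further assumptions they proved a *strong oracle property*, which says that the estimator equals the fit on $S$.

Both results need light-tailed covariates and clean data. One corrupted pair with a sufficiently large $j$th covariate determines the $j$th coefficient in every weighted Huber program. PSZ left open how to combine the median-of-means (MOM) principle with multi-step regularization so as to obtain robustness in the covariates together with selection consistency, efficiently.

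We give such a procedure, and it needs no stronger signal than is necessary for Gaussian data. The table compares the results for fixed $t$, omitting constants.

| | PSZ, weak oracle | PSZ, strong oracle | Theorem 1 |
|---|---|---|---|
| Covariates | sub-exponential | sub-Gaussian, $\Vert\Sigma_{jS}\Sigma_{SS}^{-1}\Vert_1$ bounded | four moments |
| Errors | variance | $2+\eta$ moments ($\eta\le1$), anti-concentration | variance |
| Corrupted pairs | none | none | $o$ |
| Sample size | $s\log d$ | $s\log d+s^{1+1/\eta}(\log d)^{-1/\eta}$ | $s(\log d+o)$ |
| Exact support | no | yes | yes |
| $\ell_2$-error | $\sigma\sqrt{(s+\log d)/n}$ | $\sigma\sqrt{s/n}$ | $\sigma\sqrt{(s+o)/n}$ |

The main difficulty is the reuse of data. At the weakest signal strength, multi-step analyses reduce the number of missed variables by a constant factor per step, and so take about $\log s$ steps. The simple guarantee for a MOM gradient holds only at a point chosen independently of its sample. Spending a fresh sample on every step would therefore cost a factor $\log s$. We avoid this loss by estimating only *changes* of the gradient, which are small. The last missing variables are then found by a vote among many small blocks.

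### 1.1 Related literature

**Folded concave regularization.** Reweighting goes back to Zou and Li (2008). Zhang (2013) proved exact selection after $O(\log s)$ steps for least squares with sub-Gaussian errors; see also Fan et al. (2018). Loh (2017) obtained oracle properties for robust losses with symmetric errors and $n\gtrsim s^2$. Hermann and Holzmann (2020) and Man et al. (2022) allow heavy-tailed heteroscedastic errors, with sub-Gaussian and sub-exponential covariates respectively.

**Heavy-tailed or corrupted covariates.** Regularized MOM estimators were developed by Lugosi and Mendelson (2019) and Lecué and Lerasle (2020). Efficient methods include covariate truncation (Fan, Wang and Zhu, 2021) and hard thresholding with robust gradients (Liu, Li and Caramanis, 2019). The closest algorithm is that of Zhou et al. (2026), which uses coordinatewise MOM gradients, allows fewer moments than we do, and spends a fresh batch on each of about $\log s$ refinement steps. These works bound the estimation error over all sparse vectors. Thresholding on the basis of such an $\ell_2$-bound selects $S$ only for signals of order at least $\sigma\sqrt{s\log(d/s)/n}$.

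**Techniques taken from elsewhere.** Medians of blockwise fits appear in Minsker (2015) and Hsu and Sabato (2016). The recursive gradient update is that of Nguyen et al. (2017) and Fang et al. (2018). Subtracting two fits computed on the same block is the coupling used in multilevel Monte Carlo (Giles, 2008). Our counters are CUSUM statistics (Page, 1954), analysed with an exponential potential as in Littlestone and Warmuth (1994). Lemma 1 is a version of the usual progress bound for greedy selection (Zhang, 2011).

### 1.2 Notation

Write $[d]=\{1,\dots,d\}$, $\Sigma=\mathbb E(xx^{\rm T})$ and $\|v\|_\Sigma^2=v^{\rm T}\Sigma v$. The vector $v_T$ agrees with $v$ on $T$ and is zero elsewhere. The *score* at $\beta$ is
$$\mu(\beta)=\mathbb E\{x(y-x^{\rm T}\beta)\}=\Sigma(\beta^*-\beta).$$
Let $\beta^T$ minimize $\|\beta-\beta^*\|_\Sigma$ over vectors supported on $T$, and put $Q(T)=\|\beta^T-\beta^*\|_\Sigma^2$. Then $\mu(\beta^T)_T=0$. The letters $C,c$ denote positive constants depending only on $\rho_l,\rho_u$ in Condition 1.

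## 2 Multi-step MOM estimation

**Condition 1.** There are $0<\rho_l\le\rho_u$ such that $\mathbb E(u^{\rm T}x)^2\ge\rho_l$ and $\mathbb E(u^{\rm T}x)^4\le\rho_u^2$ for every unit vector $u$. Moreover, $\mathbb E(\varepsilon^2\mid x)\le\sigma^2$ almost surely.

It follows that $\rho_lI\preceq\Sigma\preceq\rho_uI$ and $\rho_l\|\beta^*_{T^c}\|_2^2\le Q(T)\le\rho_u\|\beta^*_{T^c}\|_2^2$. An intercept is allowed.

**Condition 2.** There is a filtration $(\mathcal F_i)$ such that the $i$th *clean* pair, drawn from (1), is $\mathcal F_i$-measurable and independent of $\mathcal F_{i-1}$. The $i$th *observed* pair is $\mathcal F_i$-measurable. At most $o$ observed pairs differ from the clean ones.

Thus the adversary knows the model and the procedure. It may replace both $x_i$ and $y_i$ after seeing the first $i$ pairs. Outliers fixed in advance are a special case.

### 2.1 The procedure

Fix $t\ge1$. Let $R_0$, $A$ and $\Lambda$ be sufficiently large integers, chosen in this order and depending only on $\rho_l,\rho_u$. Set
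$$L=\lceil\log d+t+o\rceil,\quad B=AL,\quad m=\Big\lfloor\frac n{A^3L}\Big\rfloor,\quad k=\Big\lceil\frac mL\Big\rceil,$$
$$\lambda=\frac\sigma{\sqrt m},\quad a=\Lambda\lambda,\quad \theta=\frac{\rho_la}{16},\quad \kappa=\frac{\rho_l}{8\rho_u},\quad \gamma=1-\frac\kappa2 .$$

The procedure uses three operations. Unless stated otherwise, each call takes new observations in index order, according to an allocation fixed in advance.

- $G_w(\beta)$ takes $B$ groups of $w$ observations and returns the coordinatewise median of the group means of $x_i(y_i-x_i^{\rm T}\beta)$. The operation $D_w(v)$ does the same with $x_ix_i^{\rm T}v$. They estimate $\mu(\beta)$ and $\Sigma v$.
- RM is the polynomial-time robust mean estimator of Lemma 3.
- A *block* consists of $Am$ observations. On a block, $\hat\beta^T$ is the minimum-norm least squares fit supported on $T$.

A working set plays the role of the variables that receive zero weight in reweighted $\ell_1$ regression. The first-order conditions outside it are checked by MOM. If $d\le m$, put $\hat F=[d]$ and go directly to Stage 4.

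**Stage 1 (contraction).** Take $N=Bm$ observations and clip each covariate entry to $[-\sqrt m,\sqrt m]$, obtaining $\tilde x_i$. With $C_1$ the constant from Section B.1, solve
$$\min_\beta\ \frac1N\sum_i|y_i-\tilde x_i^{\rm T}\beta|+\frac{C_1}{\sqrt m}\|\beta\|_1. \tag{2}$$
Keep the entries of magnitude above $a/2$. Call the result $\beta_0$ and its support $F_0$.

**Stage 2 (tightening).** Put $g_0=G_m(\beta_0)$. Let $R$ be the largest integer with $\gamma^{-2R}\le\min(m,L)$. For $r=0,\dots,R-1$:

1. Put $F_{r+1}=F_r\cup\{j:|g_{r,j}|>\theta\}$.
2. Apply RM to the vectors $(x_i)_{F_{r+1}}(y_i-x_i^{\rm T}\beta_r)$ from $n_r=\lceil A(m+L)\gamma^{-2r}\rceil$ observations. Divide the output by $\rho_u$ to obtain $v_r$.
3. Put $\beta_{r+1}=\beta_r+v_r$ and $g_{r+1}=g_r-D_{\lceil m\gamma^r\rceil}(v_r)$.

Let $F=F_R$. If $m\le L$, put $\hat F=F$ and go to Stage 4.

**Stage 3 (voting).** Compute $\hat\beta^F$ on each of $B$ blocks. Then evaluate $G_m$ at these $B$ fits, using one common new batch. Let $F'$ consist of the coordinates whose value exceeds $\theta$ in magnitude for at least $B/8$ fits.

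Give every $j\notin F$ a counter $N_j=0$, and run $B$ rounds of the following form.

1. If more than $32k$ counters are positive, call the round an *overflow*, put $V=\emptyset$, and go to step 4. Otherwise put $T=F\cup F'\cup\{j:N_j>0\}$.
2. Repeat $R_0$ times: on a new block compute $v=\hat\beta^T-\hat\beta^F$, and then $W=\{j:|D_k(v)_j|>\theta\}$. If $|W|\le k$, replace $T$ by $T\cup W$.
3. On a new block compute $V=\{j\notin F:|\hat\beta^T_j|>a/2\}$. If $|V|>k$, replace $V$ by $\emptyset$.
4. Add one to $N_j$ for $j\in V$. Replace every other $N_j$ by $\max(N_j-1,0)$.

At the end put $\hat F=F\cup\{j:N_j>B/4\}$.

**Stage 4 (selection and refit).** Take the coordinatewise median of $\hat\beta^{\hat F}$ over $B$ blocks. Let $\hat S$ be the set where it exceeds $a/2$ in magnitude. Split the last $\lfloor n/2\rfloor$ observations into $B'=A\lceil t+o\rceil$ equal groups, discarding any remainder. Fit least squares on $\hat S$ in each group, and let $\hat\beta$ be the output of RM applied to these fits.

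The oracle estimator $\hat\beta^{\rm ora}$ is the same refit with $S$ in place of $\hat S$.

### 2.2 Deterministic analysis

Stages 2 and 3 rely on the fact that large coordinates of the score always allow a fixed proportion of progress.

**Lemma 1.** *Suppose $\min_{j\in S}|\beta_j^*|\ge a$. Let $\beta$ be supported on $T$, write $\mu=\mu(\beta)$, and put $J=T\cup\{j\in S:|\mu_j|\ge8\theta\}$. Then*
$$\|\mu_J\|_2^2\ge\tfrac14\rho_l\|\beta-\beta^*\|_\Sigma^2 .$$
*Moreover, for every set $W$,*
$$\|\beta+\mu_W/\rho_u-\beta^*\|_\Sigma^2\le\|\beta-\beta^*\|_\Sigma^2-\|\mu_W\|_2^2/\rho_u .$$

### 2.3 Random analysis

Propositions 1–4 assume Conditions 1 and 2, $\min_{j\in S}|\beta_j^*|\ge a$, and $s\le cm$ for a sufficiently small $c$.

**Proposition 1.** *With probability at least $1-e^{-L}$, we have $\|\beta_0-\beta^*\|_2\le C\sigma$ and $|F_0|\le s+Cm/\Lambda^2$.*

**Proposition 2.** *With probability at least $1-Ce^{-L}$,*
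$$|F|\le2m,\qquad \|\beta^*_{F^c}\|_2^2\le Ck\lambda^2 . \tag{3}$$

Stage 2 thus reduces the squared norm of the missing signal to about $m/L$ times $\lambda^2$. This makes the differences $v$ in Stage 3 short enough for $\Sigma v$ to be estimated in all $d$ coordinates from $O(m)$ observations. The next result shows that, outside $F'$, these differences suffice to reveal a large score.

**Proposition 3.** *Let $L<m<d$, and condition on a set $F$ satisfying (3). Let $z=\mu(\hat\beta^F)$ for a fit on an independent clean block. With probability at least $1-Ce^{-L}$,*
$$|F'|\le k,\qquad \mathbb P(|z_j|>2\theta)\le\tfrac14\quad\text{for all } j\notin F' . \tag{4}$$

**Proposition 4.** *Let $L<m<d$, and condition on (3) and (4). With probability at least $1-e^{-L}$, we have $S\subseteq\hat F$ and $|\hat F|\le6m$.*

Together these give the main result.

**Theorem 1.** *Assume Conditions 1 and 2, and let $t\ge1$. There is a constant $C$, depending only on $\rho_l,\rho_u$, such that the following holds. If*
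$$n\ge Cs(\log d+t+o)\qquad\text{and}\qquad\min_{j\in S}|\beta_j^*|\ge C\sigma\sqrt{\frac{\log d+t+o}n},$$
*then with probability at least $1-Ce^{-t}$ we have $\hat S=S$, $\hat\beta=\hat\beta^{\rm ora}$, and*
$$\|\hat\beta-\beta^*\|_2\le C\sigma\sqrt{\frac{s+t+o}n},\qquad \|\hat\beta-\beta^*\|_1\le C\sigma\sqrt{\frac{s(s+t+o)}n}.$$
*The procedure runs in polynomial time and does not use $s$.*

**Remark 1.** On the event $\hat S=S$, every refit on $\hat S$ equals its oracle version. In particular, a Huber program with zero weights on $\hat S$ and infinite weights elsewhere returns the oracle estimator of PSZ. Their strong oracle conclusion is therefore reached under Condition 1, with $n\gtrsim s\log d$ when $o=0$ and $t\lesssim\log d$.

**Remark 2.** The theorem has three limitations.

- Its sample size contains the product $s(t+o)$, whereas $t$ enters additively in the weak oracle theorem stated by PSZ. We do not know whether a polynomial-time method can achieve $n\gtrsim s\log d+t+o$ under Conditions 1 and 2.
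- The adversary may not look ahead.
- The procedure needs $\sigma,\rho_l,\rho_u$ and $o$, and its constants have not been optimized for practical use.

## 3 Optimality

The following bound covers errors with a moment of any order $\alpha\in(1,2]$. Taking $\alpha=2$ shows that the signal condition of Theorem 1 is sharp in each of $d$, $t$ and $o$.

**Theorem 2.** *Let $d\ge4$, $t\ge1$, $n\ge L$ and $\alpha\in(1,2]$. Let $x_1\equiv1$ and let the other covariates be independent random signs. Suppose an estimator finds $S$ with probability at least $1-e^{-t}$ whenever Condition 2 holds, $\mathbb E(|\varepsilon|^\alpha\mid x)\le\sigma^\alpha$, $|S|\le1$, and $\min_{j\in S}|\beta^*_j|\ge b$. Then*
$$b\ge\tfrac1{14}\,\sigma\,(L/n)^{1-1/\alpha}.$$

The sample size is also of the right order when $t+o\lesssim\log d$ and $d\ge s^{1+c}$. For Gaussian data with coefficients of size $b$, exact selection requires $n\log(1+sb^2/\sigma^2)\gtrsim s\log(d/s)$ (Wang, Wainwright and Ramchandran, 2010). At $b\asymp\sigma\sqrt{(\log d)/n}$ this forces $n\gtrsim s\log d$.

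## 4 Extension to errors with infinite variance

Under Condition 2, very large errors can be counted as additional outliers. This gives the order in Theorem 2 for every $\alpha$.

**Theorem 3.** *Assume Conditions 1 and 2, with the variance bound replaced by $\mathbb E(|\varepsilon|^\alpha\mid x)\le\sigma^\alpha$ for some $\alpha\in(1,2]$. Run the procedure with $o+8L$ in place of $o$ and $2\sigma(n/L)^{1/\alpha-1/2}$ in place of $\sigma$. If $n\ge CsL$ and*
$$\min_{j\in S}|\beta_j^*|\ge C\sigma(L/n)^{1-1/\alpha},$$
*then $\hat S=S$ with probability at least $1-Ce^{-t}$.*

# Supplementary material

In Sections A and B, the constants $C,c$ do not depend on $R_0$, $A$ or $\Lambda$. We write $C_*=R_0+35$ and take $A\ge32$, so that $o\le B/32$.

## A Preliminaries

**Proof of Lemma 1.** Put $\delta=\beta^*-\beta$, so that $\|\delta\|_\Sigma^2=\mu^{\rm T}\delta$. If $j\notin J$ and $\delta_j\ne0$, then $j\in S$, $\delta_j=\beta_j^*$ and $|\mu_j|<\rho_la/2$. Hence $|\mu_j\delta_j|\le\rho_l\delta_j^2/2$, and
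$$\|\delta\|_\Sigma^2\le\|\mu_J\|_2\,\rho_l^{-1/2}\|\delta\|_\Sigma+\tfrac12\|\delta\|_\Sigma^2 .$$
This gives the first claim. For the second, expand the square and use $\Sigma\preceq\rho_uI$. ∎

**Lemma 2.** *If $\beta$ and $v$ are determined by earlier observations, each of the following holds with conditional probability at least $1-de^{-B/5}$:*
$$\|G_w(\beta)-\mu(\beta)\|_\infty\le\frac{C(\sigma+\|\beta-\beta^*\|_2)}{\sqrt w},\qquad \|D_w(v)-\Sigma v\|_\infty\le\frac{C\|v\|_2}{\sqrt w}.$$

*Proof.* For a unit vector $u$, Condition 1 and the Cauchy–Schwarz inequality give
$$\mathbb E(u^{\rm T}x)^2(x^{\rm T}v)^2\le\rho_u^2\|v\|_2^2,\qquad \mathbb E(u^{\rm T}x)^2(y-x^{\rm T}\beta)^2\le\rho_u\sigma^2+\rho_u^2\|\beta-\beta^*\|_2^2. \tag{5}$$
In a fixed coordinate, a clean group mean lies within three standard deviations of its expectation with probability at least $8/9$. The observed median can leave this interval only if at least $B/2-B/32$ clean means do. Apply Hoeffding's inequality and a union bound over coordinates. ∎

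The next result is due to Diakonikolas, Kane and Pensia (2020); see also Depersin and Lecué (2022).

**Lemma 3.** *There are absolute constants $c_*,C$ and a polynomial-time estimator RM with the following property. Take $N$ i.i.d. vectors in $\mathbb R^p$ with covariance at most $\varsigma^2I$, and replace at most $u$ of them arbitrarily, where $1\le u\le c_*N$. Given these points, $u$ and $\varsigma$, RM estimates the mean with $\ell_2$-error at most $C\varsigma\sqrt{(p+u)/N}$, with probability at least $1-e^{-u}$.*

We use $u=2L$ in Stage 2 and $u=\lfloor c_*B'\rfloor$ in Stage 4. The values of $\varsigma$ are the bounds given in the proofs below.

**Lemma 4.** *Fix $T$ with $|T|\le C_*m$. Let $X$ be the design matrix of $M\ge Am$ clean observations, and let $\mathcal G=\{X_T^{\rm T}X_T\succeq\rho_lMI/2\}$. Then $\mathbb P(\mathcal G^c)\le2e^{-cA}$. On $\mathcal G$ we can write $\hat\beta^T=\beta^T+\xi+h$, where:*

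*(a) $\mathbb E(\xi\mid X)=0$ and $\mathbb E(\xi\xi^{\rm T}\mid X)\preceq C\sigma^2M^{-1}I\preceq C\lambda^2I$;*

*(b) $\mathbb E(\|h\|_2^21_{\mathcal G})\le CC_*Q(T)/A$;*

*(c) for $F\subseteq T$, $\ \mathbb E(\|\hat\beta^T-\hat\beta^F\|_2^21_{\mathcal G})\le C(|T\setminus F|\lambda^2+\|\beta^*_{F^c}\|_2^2)$.*

*Proof.* We use the following theorem of Oliveira (2016). If a $p$-dimensional vector satisfies $\{\mathbb E(u^{\rm T}x)^4\}^{1/2}\le H\,u^{\rm T}\Sigma u$ for all $u$, and $M\ge CH^2\{p+\log(2/\eta)\}$, then its sample second-moment matrix dominates $\Sigma/2$ with probability at least $1-\eta$. Taking $H=\rho_u/\rho_l$ and $p=|T|$ bounds $\mathbb P(\mathcal G^c)$.

With $\varepsilon$ the vector of errors, put
$$\xi=(X_T^{\rm T}X_T)^{-1}X_T^{\rm T}\varepsilon,\qquad h=(X_T^{\rm T}X_T)^{-1}X_T^{\rm T}X(\beta^*-\beta^T).$$
Given $X$, the errors are independent and centred with variances at most $\sigma^2$. This proves (a).

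The vector $X_T^{\rm T}X(\beta^*-\beta^T)$ is a sum of $M$ i.i.d. terms, which are centred because $\mu(\beta^T)_T=0$. By (5), its mean squared norm is at most $CM|T|Q(T)$. This proves (b).

For (c), let $P$ be the projection onto the span of $X_T$ minus the projection onto the span of $X_F$. It is a projection of rank at most $|T\setminus F|$, and
$$X(\hat\beta^T-\hat\beta^F)=P\varepsilon+PX\beta^*_{F^c}.$$
The two terms have mean squared norms at most $\sigma^2|T\setminus F|$ and $M\rho_u\|\beta^*_{F^c}\|_2^2$. The definition of $\mathcal G$ now gives (c). ∎

## B Proofs of Propositions

### B.1 Proof of Proposition 1

Call a clean pair *atypical* if $|\varepsilon|>K\sigma$ or $\max_{j\in S}|x_j|>\sqrt m$. This has probability $p_0\le K^{-2}+\rho_us/m$. Put $\chi=-1$ for an atypical pair and $\chi=1$ otherwise. For a typical pair, $y-\tilde x^{\rm T}\beta^*=\varepsilon$. Therefore every clean pair satisfies, for all $\delta$,
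$$|y-\tilde x^{\rm T}(\beta^*+\delta)|-|y-\tilde x^{\rm T}\beta^*|\ge\chi|\tilde x^{\rm T}\delta|-2K\sigma .$$
For a corrupted pair the left side is at least $-\sqrt m\|\delta\|_1$. So the increment of the loss in (2) between $\beta^*$ and $\beta^*+\delta$ is at least
$$\frac1N\sum_i\chi_i|\tilde x_i^{\rm T}\delta|-2K\sigma-\frac{2o\sqrt m}N\|\delta\|_1,$$
where the sum is over the clean pairs.

Hölder's inequality gives $\mathbb E|x^{\rm T}\delta|\ge\rho_l^{3/2}\rho_u^{-1}\|\delta\|_2$. Also $\mathbb E|x_j-\tilde x_j|\le\rho_u/\sqrt m$. Hence, for a large constant $K$ and small $s/m$,
$$\mathbb E\,\chi|\tilde x^{\rm T}\delta|\ge\Big(\frac{\rho_l^{3/2}}{\rho_u}-2\sqrt{\rho_up_0}\Big)\|\delta\|_2-\frac{\rho_u\|\delta\|_1}{\sqrt m}\ge c\|\delta\|_2-\frac{\rho_u\|\delta\|_1}{\sqrt m}.$$

Let $Z$ be the supremum, over $\|\delta\|_1\le1$, of the absolute deviation of $N^{-1}\sum_i\chi_i|\tilde x_i^{\rm T}\delta|$ from its mean. The summands are bounded by $\sqrt m$ and have second moment at most $\rho_u$. With independent random signs $e_i$, symmetrization, contraction and Bernstein's maximal inequality give
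$$\mathbb EZ\le4\,\mathbb E\Big\|\frac1N\sum_ie_i\tilde x_i\Big\|_\infty\le C\Big(\sqrt{\frac LN}+\frac{\sqrt mL}N\Big)\le\frac C{\sqrt m}.$$
Bousquet's inequality then gives $Z\le C/\sqrt m$ with probability at least $1-e^{-L}$. All four inequalities can be found in Boucheron, Lugosi and Massart (2013).

On this event there is a constant $C_1$ such that, for all $\delta$, the loss increment is at least
$$c\|\delta\|_2-2K\sigma-\frac{C_1}{2\sqrt m}\|\delta\|_1 .$$
Let $\beta^*+\delta$ solve (2). Its loss increment is at most $C_1m^{-1/2}(\|\delta_S\|_1-\|\delta_{S^c}\|_1)$. Thus
$$c\|\delta\|_2\le2K\sigma+\tfrac32C_1\sqrt{s/m}\,\|\delta\|_2,$$
and $\|\delta\|_2\le C\sigma$ when $s/m$ is small.

If thresholding removes $j\in S$, then $|\beta_j^*|\le2|\delta_j|$. Hence $\|\beta_0-\beta^*\|_2\le2\|\delta\|_2$. At most $4\|\delta\|_2^2/a^2\le Cm/\Lambda^2$ coordinates outside $S$ survive. ∎

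### B.2 Proof of Proposition 2

Condition on the event of Proposition 1, and choose a constant $C_2\ge1$ with $\|\beta_0-\beta^*\|_\Sigma\le C_2\sigma$. We show by induction that
$$\|\beta_r-\beta^*\|_\Sigma\le C_2\sigma\gamma^r,\qquad \|g_r-\mu(\beta_r)\|_\infty\le C_3\lambda\sum_{i=0}^r\gamma^{i/2}, \tag{6}$$
for a constant $C_3$. The case $r=0$ follows from Lemma 2. For large $\Lambda$, the second bound in (6) is at most $\theta/2$ for every $r$.

Assume (6) up to step $r$. A coordinate added at step $i\le r$ has $|\mu(\beta_i)_j|\ge\theta/2$, and $\|\mu(\beta_i)\|_2\le C\sigma\gamma^i$. Therefore
$$|F_{r+1}|\le|F_0|+\sum_{i\le r}\frac{C\sigma^2\gamma^{2i}}{\theta^2}\le s+\frac{Cm}{\Lambda^2}\le2m .$$

Every $j\notin F_{r+1}$ has $|\mu(\beta_r)_j|\le3\theta/2$. So $F_{r+1}$ contains the set $J$ of Lemma 1. The exact step $\mu(\beta_r)_{F_{r+1}}/\rho_u$ would thus multiply the $\Sigma$-norm of the error by at most $(1-2\kappa)^{1/2}\le1-\kappa$.

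By (5), Lemma 3 applies with $\varsigma=C\sigma$. With probability at least $1-e^{-2L}$, the vector $v_r$ differs from the exact step in $\Sigma$-norm by at most
$$C\sigma\sqrt{(m+L)/n_r}\le C\sigma\gamma^r/\sqrt A\le\tfrac12\kappa C_2\sigma\gamma^r .$$
This proves the first bound in (6) for $r+1$. It also gives $\|v_r\|_2\le C\sigma\gamma^r$.

Finally, $\mu(\beta_{r+1})=\mu(\beta_r)-\Sigma v_r$. By Lemma 2, the update of $g_r$ adds an error of at most $C\sigma\gamma^r/\sqrt{m\gamma^r}=C\lambda\gamma^{r/2}$. This completes the induction.

There are at most $C\log L$ steps, so the total failure probability is at most $Ce^{-L}$. Since $\beta_R$ is supported on $F$,
$$\|\beta^*_{F^c}\|_2^2\le\|\beta_R-\beta^*\|_2^2\le C\sigma^2/\min(m,L)\le Ck\lambda^2 . \qquad∎$$

### B.3 Proof of Proposition 3

Call a fit *accurate* if $\|\hat\beta^F-\beta^*\|_2\le\sqrt\Lambda\,\sigma$. By Lemma 4 and (3), $\mathbb E(\|\hat\beta^F-\beta^*\|_2^21_{\mathcal G})\le C\sigma^2$. So a clean fit is accurate with probability at least $0.99$.

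The batch used by $G_m$ comes after the $B$ fits. By Lemma 2, outside an event of probability $Bde^{-B/5}$, every accurate fit satisfies
$$\|G_m(\hat\beta^F)-\mu(\hat\beta^F)\|_\infty\le C\sqrt\Lambda\,\lambda\le\theta/2 .$$

The clean fits are i.i.d., and at most $B/32$ observed fits differ from them. Consider two cases for a coordinate $j$.

- If $\mathbb P(|z_j|>2\theta)>1/4$, a clean fit is accurate with $|z_j|>2\theta$ with probability at least $0.24$. Here $0.24-1/32>1/8$.
- If $\mathbb P(|z_j|>\theta/2)\le1/20$, a clean fit is inaccurate or has $|z_j|>\theta/2$ with probability at most $0.06$. Here $0.06+1/32<1/8$.

By Hoeffding's inequality, outside an event of probability $de^{-cB}$, all coordinates of the first kind belong to $F'$ and none of the second kind does. The first statement gives the probability bound in (4).

It remains to count the coordinates with $\mathbb P(|z_j|>\theta/2)>1/20$. On $\mathcal G$ we have $z=z'-\Sigma\xi$, where $z'=\Sigma(\beta^*-\beta^F-h)$. Lemma 4(a) gives
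$$\mathbb P(\mathcal G^c)+\mathbb P\big(\mathcal G,\ |(\Sigma\xi)_j|>\theta/4\big)\le2e^{-cA}+C/\Lambda^2\le1/40 .$$
So each such coordinate has $\mathbb E(z_j'^21_{\mathcal G})\ge\theta^2/640$. On the other hand, $\mathbb E(\|z'\|_2^21_{\mathcal G})\le CQ(F)\le Ck\lambda^2$ by Lemma 4(b) and (3). There are therefore at most $Ck/\Lambda^2\le k$ of them. ∎

### B.4 Proof of Proposition 4

The counters increase by at most $k$ in total per round. Their sum is thus at most $kB$, which gives $|\hat F|\le2m+4k\le6m$. Each overflow lowers their sum by more than $32k$, so there are at most $B/32$ overflows.

Assume $S\not\subseteq F$, as otherwise nothing remains to be proved. Define the potential
$$\Phi=\sum_{j\in S\setminus F}(\beta_j^*)^2\,4^{-N_j}.$$
In Steps 1 and 2 we consider a round that is not an overflow and is run on clean data.

Throughout such a round, $|T\setminus F|\le(R_0+33)k$ and $|T|\le C_*m$. Call a block *regular* if $\mathcal G$ holds and $v=\hat\beta^T-\hat\beta^F$ satisfies $\|v\|_2^2\le\Lambda k\lambda^2$. By Lemma 4(c) and (3), a block is irregular with probability at most
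$$p_1=2e^{-cA}+CC_*/\Lambda,$$
which can be made arbitrarily small.

*Step 1: one enlargement of $T$ reduces $Q(T)$.* Condition on the current $T$, and let $T^+$ be the next set. Write $\mu=\mu(\beta^T)$ and $J=\{j\in S\setminus T:|\mu_j|\ge8\theta\}$. Since $\mu_T=0$, Lemma 1 gives $\|\mu_J\|_2^2\ge\rho_lQ(T)/4$.

Let $\mathcal E$ be the event that the block is regular and the bound of Lemma 2 holds for $D_k(v)$. On $\mathcal E$,
$$\|D_k(v)-\Sigma v\|_\infty\le C\sqrt\Lambda\,\lambda\le\theta/2 .$$
Hence $|W|\le4\|\Sigma v\|_2^2/\theta^2\le Ck/\Lambda\le k$, and $T^+=T\cup W$.

Put $z=\mu(\hat\beta^F)$ for the present block. It has the distribution in Proposition 3, and on $\mathcal G$,
$$\Sigma v=z-\mu+\Sigma\xi+\Sigma h .$$
Suppose that $\mathcal E$ holds and $j\in J\setminus W$, so that $|(\Sigma v)_j|\le3\theta/2$. If also $|z_j|\le2\theta$ and $|(\Sigma\xi)_j|\le\theta/2$, then $|\mu_j|\le4\theta+|(\Sigma h)_j|$. As $|\mu_j|\ge8\theta$, this forces $\mu_j^2\le4(\Sigma h)_j^2$.

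Because $F'\subseteq T$, (4) applies to every $j\in J$. Using also Lemma 4(a) and (b), we obtain
$$\mathbb E\|\mu_{J\setminus T^+}\|_2^2\le\Big(p_1+de^{-B/5}+\frac14+\frac C{\Lambda^2}\Big)\|\mu_J\|_2^2+\frac{CC_*}AQ(T)\le\frac12\|\mu_J\|_2^2 .$$
The second part of Lemma 1, applied to the set $J\cap T^+$, now yields
$$\mathbb E\,Q(T^+)\le Q(T)-\frac{\|\mu_J\|_2^2}{2\rho_u}\le(1-\kappa)Q(T). \tag{7}$$

*Step 2: the round halves the potential in expectation.* At the start of the round, every $j\in S\setminus T$ has $N_j=0$. Hence $Q(T)\le\rho_u\Phi$. By (7), the set $T$ used for the vote satisfies
$$\mathbb E\,Q(T)\le\rho_u(1-\kappa)^{R_0}\Phi .$$

If the voting block is regular, at most $4\|v\|_2^2/a^2\le k$ coordinates outside $F$ have $|\hat\beta_j^T|>a/2$. So $V$ is not discarded. Any $j\in S\setminus(F\cup V)$ then has $|\hat\beta_j^T|\le|\beta_j^*|/2$, and therefore
$$(\beta_j^*)^2\le4(\hat\beta_j^T-\beta_j^*)^2\le8\xi_j^2+8(\beta^T+h-\beta^*)_j^2 .$$

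Let $U$ be the part of $\Phi$ contributed by coordinates outside $V$. Multiply the last display by $4^{-N_j}\le1$ and sum. Since $\sum_{j\in S\setminus F}4^{-N_j}\le\Phi/a^2$, Lemma 4 gives
$$\mathbb EU\le\big\{p_1+C/\Lambda^2+C(1-\kappa)^{R_0}\big\}\Phi\le\Phi/16 .$$
Here $R_0$ is chosen first, then $A$, and then $\Lambda$. The new potential is at most $\Phi/4+4U$, so its expectation is at most $\Phi/2$.

*Step 3: corrupted rounds and overflows.* Let $\Phi_b$ be the actual potential after round $b$. If round $b$ is an overflow, put $Y_b=1/2$. Otherwise, let $Y_b$ be the factor by which the potential would change if this round were run from the actual current state on its clean observations.

By Condition 2 and Step 2, the conditional mean of $Y_b$ given the past is at most $1/2$. Markov's inequality gives $\prod_{b\le B}Y_b\le2^{-B}e^L$ with probability at least $1-e^{-L}$.

Any round changes the potential by a factor between $1/4$ and $4$. Hence $\Phi_b/\Phi_{b-1}\le16Y_b$ always. Moreover, $\Phi_b/\Phi_{b-1}=Y_b$ unless the round is an overflow or contains a corrupted pair, and there are at most $B/16$ such rounds. Also $\Phi_0\le Ck\lambda^2\le da^2$, because $k\le m<d$. Therefore
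$$\Phi_B\le da^2\cdot16^{B/16}\cdot2^{-B}e^L\le a^2e^{2L}2^{-3B/4}<a^24^{-B/4}.$$
Each $j\in S\setminus F$ contributes at least $a^24^{-N_j}$ to $\Phi_B$. It must therefore have $N_j>B/4$. ∎

## C Proofs of Theorems

### C.1 Proof of Theorem 1

The hypotheses give $s\le cm$ and $\min_{j\in S}|\beta_j^*|\ge a$.

We first count observations. Stages 1 and 2 use at most $CAmL$, because $(m+L)\min(m,L)\le2mL$. When Stage 3 is run, $L<m$, so a call of $D_k$ uses $Bk\le2Am$ observations. Stage 3 and the selection step therefore use at most $(3R_0+4)A^2mL$. The total is at most $A^3mL/2\le n/2$ for large $A$.

With probability at least $1-Ce^{-L}$, we have $S\subseteq\hat F$ and $|\hat F|\le6m$. Indeed:

- If $d\le m$, this is immediate.
- If $m<d$ and $m\le L$, then $k=1$, and (3) gives $\|\beta^*_{F^c}\|_2<a$.
- If $L<m<d$, it follows from Propositions 2–4.

Condition on such a set $\hat F$. In Lemma 4 we now have $\beta^{\hat F}=\beta^*$ and $h=0$. Each coordinate of a clean fit is thus within $a/4$ of the truth with probability at least $8/9$. As in Lemma 2, all the medians are within $a/4$ with probability at least $1-de^{-B/5}$. Then $\hat S=S$ and $\hat\beta=\hat\beta^{\rm ora}$.

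The groups in the refit have size $M\asymp n/B'$, with $M\ge Am$. For each clean group, define a vector equal to its fit on $S$ if $\mathcal G$ holds, and equal to $\beta^*$ otherwise. By Lemma 4(a), these vectors are i.i.d. with mean $\beta^*$ and covariance at most $C\sigma^2M^{-1}I$.

For large $A$, Hoeffding's inequality shows that $\mathcal G$ fails in at most $c_*B'/2$ groups with probability at least $1-e^{-t}$. At most $o\le c_*B'/4$ further groups are corrupted. Lemma 3 then gives, with probability at least $1-2e^{-t}$,
$$\|\hat\beta^{\rm ora}-\beta^*\|_2\le\frac{C\sigma}{\sqrt M}\sqrt{\frac{s+B'}{B'}}\le C\sigma\sqrt{\frac{s+A\lceil t+o\rceil}n}.$$
The $\ell_1$-bound follows from the Cauchy–Schwarz inequality.

The computation consists of one linear program and polynomially many medians, least squares fits and calls of RM. ∎

### C.2 Proof of Theorem 2

We use rare large errors, as in the lower bounds of Devroye et al. (2016). For $q\in(0,1/2]$, put $\tau=\sigma q^{-1/\alpha}/2$. In model $j\in\{2,\dots,d\}$, let $y=\tau\zeta x_j$, where $\zeta$ is Bernoulli($q$) and independent of $x$.

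The only nonzero coefficient is $\beta_j^*=q\tau=\sigma q^{1-1/\alpha}/2$. The error $\varepsilon=\tau(\zeta-q)x_j$ is conditionally centred, and $\mathbb E(|\varepsilon|^\alpha\mid x)\le2q\tau^\alpha\le\sigma^\alpha$. In the null model, $y\equiv0$. We show that the estimator fails on one of these models for each of three values of $q$.

- Take $q=(\log d)/(4n)$. Given the design and the $\zeta_i$, the response vector takes at most $2^{\sum_i\zeta_i}$ values as $j$ varies. The success probability averaged over $j$ is thus at most $(1+q)^n/(d-1)\le d^{1/4}/(d-1)<1/2$.
- Take $q=t/(8n)$. In model $2$, all responses vanish with probability at least $e^{-t/4}$, independently of the design. Success in the null model then forces an error probability of at least $e^{-t/4}(1-e^{-t})>e^{-t}$.
- If $o\ge1$, take $q=o/(4n)$, and let the adversary set the first $o$ nonzero responses to zero. By Markov's inequality, all observed responses vanish with probability at least $3/4$, again independently of the design. The error probability is at least $\frac34(1-e^{-t})>e^{-t}$.

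The largest of these values of $q$ is at least $L/(48n)$. Since $1-1/\alpha\le1/2$, we obtain $b\ge\sigma(L/n)^{1-1/\alpha}/(2\sqrt{48})$. ∎

### C.3 Proof of Theorem 3

Put $\tau=\sigma(n/L)^{1/\alpha}$ and $\nu(x)=\mathbb E(\varepsilon1_{|\varepsilon|\le\tau}\mid x)$. The moment condition gives
$$|\nu(x)|\le\tau L/n,\qquad \mathbb E(\varepsilon^21_{|\varepsilon|\le\tau}\mid x)\le\tau^2L/n,\qquad \mathbb P(|\varepsilon|>\tau\mid x)\le L/n .$$
With an independent uniform variable $\omega$ on $[0,1]$, define
$$\varepsilon'=\varepsilon1_{|\varepsilon|\le\tau}-\tau\,{\rm sign}(\nu(x))\,1_{\omega\le|\nu(x)|/\tau}.$$
Then $\mathbb E(\varepsilon'\mid x)=0$, $\mathbb E(\varepsilon'^2\mid x)\le4\tau^2L/n$, and $\mathbb P(\varepsilon'\ne\varepsilon)\le2L/n$.

Regard $(x_i,x_i^{\rm T}\beta^*+\varepsilon_i')$ as the clean pairs, and add $\omega_i$ to $\mathcal F_i$. By Chernoff's bound, with probability at least $1-e^{-L}$ the observed sample differs from these pairs in at most $o+8L$ places. On that event it coincides with the sequence in which all replacements after the first $o+8L$ are suppressed.

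That sequence satisfies Condition 2 with $o+8L$ in place of $o$. Apply Theorem 1 with noise level $2\tau\sqrt{L/n}$. Its signal condition becomes $\min_{j\in S}|\beta^*_j|\ge C\tau L/n=C\sigma(L/n)^{1-1/\alpha}$. ∎
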